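\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{C}}
\newcommand{\lc}{\mathsf{L}}
\newcommand{\rc}{\mathsf{R}}
\newcommand{\polygon}[1]{\mathsf{P}_{#1}}
\newcommand{\Sn}{\mathfrak{S}_{n+1}}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Varieties of Catalan type and configurations of lines]{Toric Richardson varieties of Catalan type and configurations of lines}
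\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Masuda, and Park classified toric Richardson varieties of Catalan type by unordered binary trees. We give a short proof of their theorem. A point of such a variety is a choice of a line at each vertex of a full binary tree, each line lying in the span of those at its two children. The fan and the Richardson embedding are read off from this description, and the tree is recovered from the line bundles on the variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

We work over $\C$, all varieties are reduced, and $n\ge 1$. The torus $\Tb=(\C^*)^{n+1}/\C^*$ acts on the variety of complete flags in $\C^{n+1}$ and preserves each Richardson variety $X^v_w=X_w\cap w_0X_{w_0v}$. Here $v\le w$ are elements of $\Sn$, $X_w$ is a Schubert variety, and $w_0$ is the longest element. Lee, Masuda, and Park~\cite{LMP} attached an $n$-dimensional fan $\Sigma_T$ to each triangulation $T$ of a convex $(n+2)$-gon, see Definition~\ref{def:fan}. A toric variety, or a toric Richardson variety, is \emph{of Catalan type} if its fan is isomorphic to some $\Sigma_T$. The purpose of this paper is to give a simpler proof of their main theorem.

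\begin{theorem}[{\cite[Theorem~1.1]{LMP}}; Theorem~\ref{thm:classification}, Corollaries~\ref{cor:toric} and~\ref{cor:Richardson} below]\label{thm:main}
Isomorphism classes of $n$-dimensional toric varieties of Catalan type are in bijection with unordered binary trees on $n$ vertices, and the same holds for toric Richardson varieties of Catalan type. In both cases the number of classes is the Wedderburn--Etherington number $b_{n+1}$.
\end{theorem}

By definition, $b_m$ counts the products of $m$ copies of one letter under a commutative, nonassociative operation, that is, the unordered full binary trees with $m$ leaves. The sequence begins $1,1,1,2,3,6,11,23$.

The proof in~\cite{LMP} works with fans and polytopes. It computes the primitive relations of $\Sigma_T$, shows that $\Sigma_T$ is a complete fan by a result of Masuda and Panov~\cite{MP}, and applies Batyrev's Fano criterion and isomorphism theorem~\cite{Batyrev}. The Richardson varieties are reached through the moment map, using earlier results that the relevant Bruhat interval polytopes are cubes~\cite{HHMP} and a description of the atoms and coatoms of the intervals~\cite{LMPbip}. The toric half of the theorem is also a case of the classification of Fano Bott manifolds by signed rooted forests (\cite[Remark~5.8]{HK}, \cite[Theorem~3.1]{CLMP}), which again uses primitive relations. See~\cite{HP} for an extension of the construction to polygon dissections.

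We work instead with one explicit variety $Y_T$, whose points are configurations of lines. Its standard affine charts give the fan, and sums of its lines give the flags of a Richardson variety. The classification rests on the following observation: \emph{the vertices of the tree are the free generators of the monoid of globally generated line bundles, and $L$ lies weakly above $L'$ exactly when $L\otimes L'^{-1}$ has a nonzero section.} This does not mention the torus, so we need no theorem that turns an isomorphism of varieties into an isomorphism of fans. The Fano property, polytopes, and Bruhat intervals are not needed either. The proof uses no result of~\cite{LMP}, and its inputs are three textbook facts: the Picard group of a $\PP^1$-bundle, the correspondence between toric varieties and fans, and the rank conditions defining Schubert varieties.

Several ingredients have precedents. These Richardson varieties were described by matrices in~\cite{Lian}. In the work closest to our model, they and their translates were built as iterated $\PP^1$-bundles governed by binary trees~\cite{NST,BGNST}. Up to sign, $\Sigma_T$ is the normal fan of a nestohedron~\cite{Postnikov}, and $Y_T$ is a graph closure of the kind used by De Concini and Procesi~\cite{DP}. Lemma~\ref{lem:generators} is an instance of the known description of the nef cone of a Bott tower~\cite{Chary}, parallel to the Bott--Samelson case~\cite{LT}; we prove it directly. Extracting a canonical basis from a positive cone is the method of Richmond and Slofstra~\cite{RS} for the isomorphism problem for Schubert varieties. The dimension count in Proposition~\ref{prop:Richardson} comes from the classical proof of Pieri's formula~\cite[\S9.4]{Fulton}.

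Section~\ref{sec:example} shows the argument in dimension three, and Section~\ref{sec:trees} fixes the definitions. We construct $Y_T$ and find its fan in Section~\ref{sec:lines}, prove the classification in Section~\ref{sec:bundles}, and identify $Y_T$ with a Richardson variety in Section~\ref{sec:Richardson}.

\section{An example in dimension three}\label{sec:example}

This section is only an illustration and is not used later. Let $e_1,\dots,e_4$ be the standard basis of~$\C^4$. The bracketing $1((23)4)$ tells us to choose three lines in turn:
\[
\ell_{23}\subset \C e_2\oplus\C e_3,\qquad
\ell_{234}\subset \ell_{23}\oplus\C e_4,\qquad
\ell_{1234}\subset \C e_1\oplus\ell_{234}.
\]
Each choice ranges over a projective line, so the choices form a smooth projective threefold. The same data are recorded by the flag
\[
\ell_{1234}\ \subset\ \C e_1\oplus\ell_{234}\ \subset\ \C e_1\oplus\ell_{23}\oplus\C e_4,
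\]
and these flags make up the Richardson variety $X^{1243}_{4132}$.

The three lines define three line bundles. Their duals freely generate the monoid of globally generated line bundles, so the threefold determines this set of three bundles. Coordinate projections give a chain of nonzero bundle maps $\ell_{1234}\to\ell_{234}\to\ell_{23}$. For the bracketing $(12)(34)$ we get $\ell_{12}\leftarrow\ell_{1234}\to\ell_{34}$ instead, with no nonzero map between $\ell_{12}$ and $\ell_{34}$. These two diagrams are the two unordered binary trees on three vertices, and they distinguish the two threefolds.

\section{Polygon triangulations and trees of intervals}\label{sec:trees}

We write $[p,q]=\{p,p+1,\dots,q\}$ and $[q]=[1,q]$. Let $\polygon{n+2}$ be a convex polygon with vertices $0,1,\dots,n+1$ in cyclic order, and let $T$ be a triangulation of it. Label each side or diagonal $\{a,b\}$ of $T$, where $a<b$, by the interval $[a+1,b]$. The three edges of a triangle $a<k<b$ then have labels
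\begin{equation}\label{eq:split}
I=[a+1,b],\qquad I_\lc=[a+1,k],\qquad I_\rc=[k+1,b],\qquad\text{so that}\quad I=I_\lc\sqcup I_\rc.
\end{equation}
Ordered by inclusion, the labels form a full binary tree $\F_T$. Its root is $[n+1]$, its leaves are the singletons, and the children of $I$ are $I_\lc$ and $I_\rc$. The $n$ non-leaves, one for each triangle, form the \emph{binary tree} $\B_T$ of $T$.

This is the usual bijection between triangulations and binary trees on $n$ vertices. To invert it, attach a leaf in place of each missing child, number the new leaves from left to right, and label each vertex by the set of leaves below it. An \emph{unordered binary tree} is a binary tree up to isomorphism of rooted trees, ignoring left and right.

Let $e_1,\dots,e_{n+1}$ be the standard basis, and let $N=\Z^{n+1}/\Z(1,\dots,1)$ be the cocharacter lattice of $\Tb$. For $J\subseteq[n+1]$, let $\mathbf e_J\in N$ be the class of $\sum_{j\in J}e_j$.

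\begin{definition}\label{def:fan}
Choose one child $I^1$ of each $I\in\B_T$, and take the cone in $N\otimes\R$ spanned by the $n$ vectors $-\mathbf e_{I^1}$. We denote by $\Sigma_T$ the set of the $2^n$ cones so obtained and their faces.
\end{definition}

This is the definition in~\cite[\S6]{LMP}. Indeed, with $\varpi_i=\mathbf e_{[i]}$, the two vectors attached there to the triangle in~\eqref{eq:split} are $\mathbf w_k=\varpi_a-\varpi_k=-\mathbf e_{I_\lc}$ and $\mathbf v_k=\varpi_k-\varpi_b=-\mathbf e_{I_\rc}$. We do not assume that $\Sigma_T$ is a fan; this is part of Proposition~\ref{prop:fan}.

From now on, $I_1,\dots,I_n$ is any listing of $\B_T$ in which parents precede their children.

\section{Configurations of lines and fans of Catalan type}\label{sec:lines}

In this section we construct the toric variety of $\Sigma_T$ by linear algebra. Let $\C^I\subseteq\C^{n+1}$ be the span of the $e_i$ with $i\in I$, and let $\PP(V)$ be the space of lines in $V$. We set
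\[
Y_T=\Bigl\{(\ell_I)\in\prod_{I\in\F_T}\PP(\C^I)\ \Bigm|\ \ell_I\subset\ell_{I_\lc}\oplus\ell_{I_\rc}\ \text{ for all } I\in\B_T\Bigr\}.
\]
Note that $\ell_{\{i\}}=\C e_i$. Let $L_I$ be the pullback to $Y_T$ of $\mathcal O(1)$ on $\PP(\C^I)$, so that $L_I^{-1}$ has fiber $\ell_I$.

\begin{lemma}\label{lem:tower}
The variety $Y_T$ is smooth, irreducible, and projective of dimension $n$. The line bundles $L_I$ with $I\in\B_T$ form a basis of $\Pic(Y_T)$.
\end{lemma}

\begin{proof}
Choose the lines in the order $I_n,\dots,I_1$. Choosing $\ell_I$ replaces the variety $Z$ of earlier choices by $\PP(E)$, where $E$ is the rank two bundle with fiber $\ell_{I_\lc}\oplus\ell_{I_\rc}$, and $\ell_I$ is the fiber of $\mathcal O_{\PP(E)}(-1)$. Thus $Y_T$ is an $n$-step tower of $\PP^1$-bundles over a point. Now apply the formula $\Pic(\PP(E))=\Pic(Z)\oplus\Z\,\mathcal O_{\PP(E)}(1)$, valid for smooth irreducible $Z$ \cite[Exercise~II.7.9]{Hartshorne}, at each step.
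\end{proof}

The torus $\Tb$ acts on $Y_T$ by scaling coordinates. For $x\in(\C^*)^{n+1}$, let $x_I$ be the projection of $x$ to $\C^I$, and put
\[
y(x)=(\C x_I)_{I\in\F_T}\in Y_T.
\]
This is the only point of $Y_T$ with $\ell_{[n+1]}=\C x$, because $x_I\in\ell_I$ forces $x_{I_\lc}\in\ell_{I_\lc}$ and $x_{I_\rc}\in\ell_{I_\rc}$. Hence $y$ identifies $\Tb$ equivariantly with the dense open subset of $Y_T$ on which no coordinate of $\ell_{[n+1]}$ vanishes.

Recall that a normal variety containing $\Tb$ equivariantly as a dense open subset is the toric variety $X(\Sigma)$ of a fan $\Sigma$ in $N\otimes\R$, whose cones correspond to the nonempty invariant affine open subsets. The fan is complete and non-singular when the variety is complete and smooth~\cite[\S\S3.1--3.4]{CLS}. In particular, this applies to $Y_T$.

\begin{proposition}\label{prop:fan}
The set $\Sigma_T$ is a complete non-singular fan, and $X(\Sigma_T)\cong Y_T$ as toric varieties.
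\end{proposition}

\begin{proof}
Name the two children of each $I\in\B_T$ as $I^0$ and $I^1$, in either order, and let $U\subset Y_T$ be the invariant open set on which $\ell_I\ne\ell_{I^1}$ for all $I\in\B_T$. These $2^n$ sets cover $Y_T$, and each contains $\Tb$. At a point of $U$, working upward from the leaves, we find unique scalars $z_I$ and generators $f_I$ of $\ell_I$ such that
\[
f_{\{i\}}=e_i,\qquad f_I=f_{I^0}+z_If_{I^1}.
\]
Each $z_I$ is the usual affine coordinate on the fiber at the corresponding step of the tower, so the $z_I$ identify $U$ with $\C^n$.

The $i$th coordinate of $f_{[n+1]}$ is $\prod_{I:\,i\in I^1}z_I$. Therefore $\Tb\subset U$ corresponds to $(\C^*)^n\subset\C^n$, by an isomorphism of tori under which the standard cocharacters of $(\C^*)^n$ become the $\mathbf e_{I^1}$. So $U$ is the affine toric variety of the cone spanned by the $\mathbf e_{I^1}$. As these charts cover $Y_T$, its fan is $-\Sigma_T$. The automorphism $-1$ of $N$ carries this fan to $\Sigma_T$.
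\end{proof}

\section{Line bundles and binary trees}\label{sec:bundles}

We now recover $\B_T$ from the abstract variety $Y_T$. The first lemma finds the vertices and the second finds their order.

\begin{lemma}\label{lem:generators}
The line bundle $\bigotimes_{I\in\B_T}L_I^{a_I}$ is globally generated if and only if every $a_I$ is nonnegative.
\end{lemma}

\begin{proof}
Each $L_I$ is a pullback of $\mathcal O(1)$, which gives the ``if'' part. For the converse, fix $I\in\B_T$ and a point $(\ell_J)\in Y_T$. If $I$ is not the root, let $S$ be its sibling, and replace $\ell_J$ by $\ell_S$ for every $J\supsetneq I$. Each such $J$ now carries the same line as one of its children, so the condition at $J$ holds whatever $\ell_I$ is. We may therefore move $\ell_I$ through $\PP(\ell_{I_\lc}\oplus\ell_{I_\rc})$ while all other lines stay fixed. The given bundle has degree $a_I$ on this projective line in $Y_T$, so $a_I\ge0$ if it is globally generated.
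\end{proof}

\begin{lemma}\label{lem:order}
For $I,J\in\B_T$, the line bundle $L_I\otimes L_J^{-1}$ has a nonzero section if and only if $J\subseteq I$.
\end{lemma}

\begin{proof}
If $J\subseteq I$, then the projection $\C^I\to\C^J$ maps $\ell_I$ into $\ell_J$, as one sees by descending from $I$ to $J$ one child at a time. This gives a bundle map $L_I^{-1}\to L_J^{-1}$, that is, a section of $L_I\otimes L_J^{-1}$. It is nonzero at every point $y(x)$.

Otherwise, pick $j\in J\setminus I$. For any $x\in(\C^*)^{n+1}$, scaling the $j$th coordinate gives a map $\C^*\to Y_T$ through $y(x)$, which extends to $\PP^1$ because $Y_T$ is projective. Along this curve $\ell_I$ is constant, while $\ell_J$ is not, since $|J|\ge2$. Hence $L_I\otimes L_J^{-1}$ has negative degree on the curve, and all its sections vanish at $y(x)$. The points $y(x)$ are dense, so all sections are zero.
\end{proof}

\begin{theorem}\label{thm:classification}
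For triangulations $T$ and $T'$ of $\polygon{n+2}$, the following are equivalent.
\begin{enumerate}
\item The varieties $X(\Sigma_T)$ and $X(\Sigma_{T'})$ are isomorphic.
\item The trees $\B_T$ and $\B_{T'}$ are isomorphic as unordered rooted trees.
\item The fans $\Sigma_T$ and $\Sigma_{T'}$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). By Proposition~\ref{prop:fan}, there is an isomorphism $Y_T\cong Y_{T'}$. It identifies the monoids of globally generated classes in the two Picard groups. By Lemmas~\ref{lem:tower} and~\ref{lem:generators}, these are free commutative monoids with bases indexed by $\B_T$ and $\B_{T'}$. The basis of such a monoid is unique, being its set of indecomposable elements, so we obtain a bijection $\B_T\to\B_{T'}$. By Lemma~\ref{lem:order}, this bijection and its inverse preserve inclusion. It is thus an isomorphism of rooted trees.

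(2)$\Rightarrow$(3). A vertex with $d$ children in $\B_T$ has $2-d$ leaves attached to it in $\F_T$, so the given isomorphism extends to $\F_T\to\F_{T'}$. On the leaves it is a permutation $g$ of $[n+1]$. It sends each $I$ to $g(I)$, because $I$ is the union of the leaves below it. Permuting coordinates by $g$ is an automorphism of $N$ that sends $\mathbf e_I$ to $\mathbf e_{g(I)}$, and hence $\Sigma_T$ to $\Sigma_{T'}$.

(3)$\Rightarrow$(1). Isomorphic fans define isomorphic toric varieties.
\end{proof}

In particular, it does not matter whether we classify up to isomorphism of varieties or of toric varieties.

\begin{corollary}\label{cor:toric}
The assignment $X(\Sigma_T)\mapsto\B_T$ is a bijection from the isomorphism classes of $n$-dimensional toric varieties of Catalan type to the unordered binary trees on $n$ vertices. There are $b_{n+1}$ classes.
\end{corollary}

\begin{proof}
The assignment is well defined and injective by Theorem~\ref{thm:classification}, and every binary tree on $n$ vertices is some $\B_T$. Attaching the missing leaves identifies unordered binary trees on $n$ vertices with unordered full binary trees with $n+1$ leaves.
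\end{proof}

\begin{remark}
The Fano property proved in~\cite{LMP} was not used, but it is easy to see on $Y_T$. The step of the tower that chooses $\ell_I$ has relative tangent bundle $L_I^2\otimes L_{I_\lc}^{-1}\otimes L_{I_\rc}^{-1}$, and each $L_{\{i\}}$ is trivial. Taking the product, the anticanonical bundle is $L_{[n+1]}\otimes\bigotimes_{I\in\B_T}L_I$. This is the restriction of an ample bundle on $\prod_I\PP(\C^I)$.
\end{remark}

\section{Richardson varieties of Catalan type}\label{sec:Richardson}

It remains to realize each $Y_T$ as a Richardson variety. For $\alpha,\beta\in\Sn$, the rank conditions for Schubert varieties~\cite[\S10.5]{Fulton} say that $X^\alpha_\beta=X_\beta\cap w_0X_{w_0\alpha}$ consists of the flags $V_1\subset\dots\subset V_{n+1}=\C^{n+1}$, with $\dim V_j=j$, such that
\begin{equation}\label{eq:rank}
\begin{split}
\dim\bigl(V_j\cap\C^{[1,q]}\bigr)&\ge\#\{i\le j\mid\beta(i)\le q\},\\
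\dim\bigl(V_j\cap\C^{[p,n+1]}\bigr)&\ge\#\{i\le j\mid\alpha(i)\ge p\}
\end{split}
\end{equation}
for all $j,p,q\in[n+1]$. It is nonempty exactly when $\alpha\le\beta$.

Let $\pi_1$ be the partition of $[n+1]$ with one block, and obtain $\pi_{j+1}$ from $\pi_j$ by splitting the block $I_j$ into its two children. Thus $\pi_j$ consists of $j$ intervals. If $k_j$ is the largest element of the left child of $I_j$, then the $j$th split creates one new right endpoint $k_j$ and one new left endpoint $k_j+1$. Put
\[
\alpha=(1,\,k_1+1,\dots,k_n+1),\qquad \beta=(n+1,\,k_1,\dots,k_n)
\]
in one-line notation. Then $\alpha(1),\dots,\alpha(j)$ are the left endpoints of the blocks of $\pi_j$, and $\beta(1),\dots,\beta(j)$ are the right endpoints. Taking $j=n+1$ shows that $\alpha$ and $\beta$ are permutations.

\begin{proposition}\label{prop:Richardson}
The formula $V_j=\bigoplus_{J\in\pi_j}\ell_J$ defines a $\Tb$-equivariant isomorphism $Y_T\to X^\alpha_\beta$.
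\end{proposition}

\begin{proof}
Fix $j$. The right-hand sides of~\eqref{eq:rank} count the blocks of $\pi_j$ contained in $[1,q]$ and in $[p,n+1]$. So any sum of lines $\ell_J\subset\C^J$, one for each $J\in\pi_j$, satisfies~\eqref{eq:rank}. Conversely, suppose that a $j$-dimensional space $V_j$ satisfies~\eqref{eq:rank}, and let $J=[p,q]$ be the $r$th block of $\pi_j$ from the left. The two subspaces of $V_j$ in~\eqref{eq:rank} have dimensions at least $r$ and $j-r+1$, so their intersection $V_j\cap\C^J$ is nonzero. Since there are $j$ blocks, each $V_j\cap\C^J$ is a line and $V_j$ is the sum of these lines.

For two such sums, $V_j\subset V_{j+1}$ holds exactly when their lines agree on the common blocks of $\pi_j$ and $\pi_{j+1}$, and the line at $I_j$ lies in the sum of the lines at its two children. Each $J\in\F_T$ is a block of $\pi_j$ for a nonempty set of consecutive $j$. Hence a flag in $X^\alpha_\beta$ amounts to one line $\ell_J$ for each $J\in\F_T$, subject to the conditions defining $Y_T$. The map is therefore bijective, and it is clearly equivariant. Both it and its inverse $\ell_J=V_j\cap\C^J$ are morphisms, being given by sums and intersections of constant dimension.
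\end{proof}

By Propositions~\ref{prop:fan} and~\ref{prop:Richardson}, $X^\alpha_\beta$ is a toric variety for the action of $\Tb$, with fan isomorphic to~$\Sigma_T$. So every class in Corollary~\ref{cor:toric} contains a toric Richardson variety. This gives the following and completes the proof of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:Richardson}
Isomorphism classes of $n$-dimensional toric Richardson varieties of Catalan type are in bijection with unordered binary trees on $n$ vertices. There are $b_{n+1}$ of them.
\end{corollary}

\begin{remark}
Put $v=\alpha^{-1}$ and $w=\beta^{-1}$. Then $v(1)=1$, and $v^{-1}w$ is the cycle $k\mapsto k+1\pmod{n+1}$, so $w=vs_1s_2\cdots s_n$ with $s_i=(i\ \,i+1)$. Every pair of this form occurs, because cutting $[n+1]$ after $k_1,\dots,k_n$ in turn produces a tree of intervals for any ordering $k_1,\dots,k_n$ of $[n]$. Thus the varieties in Proposition~\ref{prop:Richardson} are exactly the varieties $X^{v^{-1}}_{w^{-1}}$ used in~\cite[\S\S7--8]{LMP} to realize the fans $\Sigma_T$.
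\end{remark}

\end{document}
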